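\documentclass[11pt,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremv}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theoremb}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cl}{Cl}

\title[Cone length, LS-category and commutative models]{Cone length, Lusternik-Schnirelmann category and nilpotent commutative models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lusternik-Schnirelmann category (LS-category) of a space measures how many open sets,
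contractible in the space, are needed to cover it. The cone-length measures how many successive
cones are needed to build its homotopy type. The second invariant equals the first or exceeds it by one.
J.-M.~Lemaire and F.~Sigrist conjectured in 1981 that no gap occurs among rational spaces.
N.~Dupont found a counterexample of LS-category~3 in 1999, and in 2025 P.-E.~Parent and D.~Tanr\'e
obtained one of LS-category $k$ for each $k\geq 3$.
We give a short proof of their theorem, with new examples.
The $k$-th example is a commutative differential algebra spanned by $4k+6$ monomials,
and the lower bound for its cone-length comes down to the Leibniz rule.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and background}

\begin{quote}
We define the two invariants, review what is known about their difference and state the theorem.
The book \cite{CLOT} is a general reference for this section.
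\end{quote}

All spaces are path-connected and have the homotopy type of CW-complexes.
A space is \emph{rational} if it is simply connected and its homotopy groups are $\Q$-vector spaces.

\begin{definition}
A space $X$ satisfies $\cat X\leq n$ if it is the union of $n+1$ open subsets whose inclusions
in $X$ are null-homotopic. The least such $n$ is the \emph{LS-category} $\cat X$.
\end{definition}

We use two classical properties. If $X$ is a homotopy retract of $Y$, then $\cat X\leq \cat Y$.
If some product of $n$ cohomology classes of $X$ of positive degree is nonzero, then $\cat X\geq n$.

\medskip
For the cone-length of a rational space, we take the same definition as \cite{PT}, which comes from
\cite[Page 836]{Cornea2}.

\begin{definition}\label{def:cl}
Let $X$ be a non-contractible rational space. Its \emph{cone-length} $\cl X$ is the least $n$ for
which there are spaces $Y_1,\dots,Y_n\simeq X$ such that $Y_1$ has the homotopy type of a
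rationalized simply connected suspension and each $Y_{i+1}$ is the homotopy cofibre of a map
$Z_i\to Y_i$, with $Z_i$ rational. A contractible space has cone-length $0$.
\end{definition}

Attaching a cone raises the LS-category by at most one, so $\cat X\leq \cl X$.
One also has $\cl X\leq \cat X+1$ (\cite{Takens,Cornea1}).

\medskip
Lemaire and Sigrist (\cite{LS}) conjectured that $\cat X=\cl X$ for every rational space $X$.
This holds in LS-category~1 and, by a theorem of F\'elix and Thomas (\cite{FT}), in LS-category~2.
It fails in LS-category~3, as Dupont showed in \cite{Dupont}.
For spaces that are not rational, Stanley (\cite{Stanley}) used torsion to produce a gap in higher
categories. Parent and Tanr\'e then extended Dupont's construction and obtained the following
result, of which we give a new proof.

\begin{theoremv}[\cite{PT}; \cite{Dupont} for $k=3$]
Let $k\geq 3$ be an integer. Some rational space $X_k$ satisfies
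$$\cat X_k=k\quad\text{and}\quad \cl X_k=k+1.$$
\end{theoremv}

The proofs in \cite{Dupont,PT} are written with Lie models. Their hard part is the lower bound on the
cone-length. It requires an analysis of the changes of generators in a minimal model, followed by a
comparison of this model with all the filtered non-minimal ones.
We choose different spaces and describe them by commutative algebras. The lower bound is then a
computation valid in any model, and both steps disappear.
Beyond the properties of $\cat$ recalled above, we rely only on Sullivan's theory and on
Cornea's description of the cone-length by products. No result of \cite{Dupont} or \cite{PT} is used.

Two earlier ideas are present in the proof. Bounding $\cat X$ by making $X$ a retract of a space of
cone-length $k$ with one extra cohomology class is Dupont's strategy (\cite[Proposition~1]{Dupont}).
A cochain that becomes a cocycle when long products vanish, and is then exact for degree reasons,
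already occurs in the example of \cite{LS} separating $\cat$ from the Toomer invariant, as presented in
\cite[Section~2]{Carrasquel}.

\medskip
Section~\ref{sec:models} states the facts on commutative models that we need.
Section~\ref{sec:cat} describes a general situation in which an algebra with products of length $k+1$
has LS-category at most $k$. In Section~\ref{sec:construction}, we write down an instance $A_k$ of it.
The obstruction to a model with shorter products is in Section~\ref{sec:obstruction}, and the
proof ends in Section~\ref{sec:proof}.

\medskip
{\sc Notation:}
Algebras are defined over $\Q$ and graded in nonnegative degrees, and cdga stands for
``commutative differential graded algebra''. The degree of $x$ is $|x|$.
We write $A^+$ for the ideal of elements of positive degree of $A$ and $(A^+)^n$ for its $n$-th power.
The free commutative graded algebra on $x_1,\dots,x_n$ is $\land(x_1,\dots,x_n)$.
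Derivations have degree $+1$ and satisfy $d(xy)=(dx)y+(-1)^{|x|}x\,dy$.

\section{Commutative models of spaces}\label{sec:models}

\begin{quote}
This section lists the three published results used in the proof.
The first two belong to Sullivan's theory (\cite{Sullivan}), for which we follow \cite{FHT}.
\end{quote}

Two cdga's are \emph{weakly equivalent} if a chain of quasi-isomorphisms joins them.
A \emph{model} of a space $X$ is a cdga weakly equivalent to the cdga $A_{PL}(X)$ of polynomial forms.
Its cohomology algebra is $H^*(X;\Q)$.

\medskip
$\bullet$ \emph{Realization} (\cite[Section 17]{FHT}).
A finite dimensional cdga $A$ with $A^0=\Q$ and $A^1=0$ is a model of a rational space
$\langle A\rangle$. A morphism $A\to B$ of such cdga's induces a homotopy class of maps
$\langle B\rangle\to\langle A\rangle$. This assignment respects composition and takes
quasi-isomorphisms to homotopy equivalences.

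\medskip
$\bullet$ \emph{Lifting} (\cite[Section 12]{FHT}).
Let $S=\land(x_1,\dots,x_n)$ be a \emph{Sullivan algebra}, that is, a cdga with $|x_i|>0$ and
$dx_i\in\land(x_1,\dots,x_{i-1})$. Let $\psi\colon S\to A$ be a morphism and let $N$ be weakly
equivalent to $A$. Then there is a morphism $\varphi\colon S\to N$ such that $H(\varphi)$
corresponds to $H(\psi)$ under an isomorphism $H(N)\cong H(A)$.

\medskip
The third result translates Definition~\ref{def:cl} into algebra.

\begin{theoremb}[Cornea \cite{Cornea2}; see also {\cite[Section 29]{FHT}}]\label{thm:cornea}
Let $X$ be a rational space whose rational cohomology is finite dimensional in each degree.
Then $\cl X\leq n$ if and only if $X$ has a model $N$ with $N^0=\Q$ and $(N^+)^{n+1}=0$.
\end{theoremb}

\section{Long products that do not raise the LS-category}\label{sec:cat}

\begin{quote}
We start from a derivation whose square fails to vanish on one element.
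The two ways of repairing it give the same homotopy type, and this produces a retraction.
\end{quote}

{\sc Construction:}
Let $R$ be a finite dimensional commutative graded algebra with $R^0=\Q$ and $R^1=0$.
Let $d$ be a derivation of $R$; we do not require $d^2=0$.
Suppose that $R=A\oplus\Q\,\theta$, where $A$ is a graded subalgebra and $\theta$ is homogeneous.
We set $\sigma=d^2\theta$ and assume:
\begin{enumerate}[(i)]
\item $dR\subset A$ and $d^2A=0$,
\item $\sigma\neq 0$ and $R^+\sigma=0$,
\item $(A^+)^{k+1}\subset\Q\,\sigma$.
\end{enumerate}
By (i), the algebra $A$ is a cdga.

\begin{proposition}\label{prop:cat}
Under these assumptions, $\cat\langle A\rangle\leq k$ and $\cl\langle A\rangle\leq k+1$.
\end{proposition}

\begin{proof}
From (ii) and (iii) we get $(A^+)^{k+2}=0$, so Theorem~\ref{thm:cornea} gives the second inequality.

By (i), we have $\sigma\in A$ and $d\sigma=d^2(d\theta)=0$. With (ii), this shows that $\Q\,\sigma$ is a
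$d$-stable ideal of both $A$ and $R$. Since $d^2R=\Q\,\sigma$, the two quotients are cdga's, and
we have morphisms
$$A\longrightarrow B=A/\Q\,\sigma\longrightarrow E=R/\Q\,\sigma.$$
Call $f$ their composite. The subcomplexes
$$K=\Q\,d\theta\oplus\Q\,\sigma\subset A
\quad\text{and}\quad
K'=\Q\,\theta\oplus\Q\,d\theta\subset E$$
are acyclic, and $f(K)\subset K'$. The induced map $A/K\to E/K'$ is an isomorphism, because both sides are
the quotient of $R$ by the span of $\theta$, $d\theta$ and $\sigma$. Hence $f$ is a quasi-isomorphism.

The composite $\langle E\rangle\to\langle B\rangle\to\langle A\rangle$ is therefore a homotopy
equivalence, and $\langle A\rangle$ is a homotopy retract of $\langle B\rangle$.
Now $(B^+)^{k+1}=0$ by (iii), so Theorem~\ref{thm:cornea} gives
$$\cat\langle A\rangle\leq\cat\langle B\rangle\leq\cl\langle B\rangle\leq k.\qedhere$$
\end{proof}

\section{Construction of the cdga $A_k$ for $k\geq 3$}\label{sec:construction}

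\begin{quote}
We now give an algebra to which Section~\ref{sec:cat} applies.
From here on, an integer $k\geq 3$ is fixed and $A$ stands for $A_k$.
\end{quote}

Consider the algebra $\land(t,u,z,\theta)$, with
$$|t|=2,\quad |u|=3,\quad |z|=2k,\quad |\theta|=2k+1,$$
and the derivation given by
$$dt=du=0,\quad dz=t^{k-1}u,\quad d\theta=tz.$$
Let $I$ be the ideal generated by
$$t^{k+1},\quad t^2z,\quad uz,\quad \theta t^k,\quad\text{and all monomials of degree greater than } 4k+2.$$
The images under $d$ of the first four generators are $0$, $t^{k+1}u$, $0$ and $t^{k+1}z$.
So $dI\subset I$, and $d$ induces a derivation of $R=\land(t,u,z,\theta)/I$.
The monomials outside $I$ form a basis of $R$. They are
\begin{equation}\label{equa:basis}
t^i,\ t^iu\quad(0\leq i\leq k),\qquad
\theta t^j,\ \theta t^ju\quad(0\leq j\leq k-1),\qquad
z,\ tz,\ z^2,\ tz^2,\ \theta z.
\end{equation}
The relations $t^2z=uz=0$ show that $d$ vanishes on all of them, except for the following four:
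\begin{equation}\label{equa:d}
d\theta=tz,\qquad dz=t^{k-1}u,\qquad d(tz)=t^ku,\qquad d(\theta z)=tz^2-\theta t^{k-1}u.
\end{equation}
We define $A=A_k$ as \emph{the span of all the monomials \eqref{equa:basis} other than $\theta$.}
Thus $\theta t$, $\theta u$ and $\theta z$ belong to $A$, but $\theta$ does not.
A product of two monomials different from $\theta$ is never $\pm\theta$, so $A$ is a subalgebra of $R$.
Let us check the assumptions of Section~\ref{sec:cat}.
\begin{enumerate}[(i)]
\item The right-hand sides in \eqref{equa:d} lie in $A$, and the last three are killed by $d$.
So $dR\subset A$ and $d^2A=0$.
\item The element $\sigma=d^2\theta=t^ku$ is nonzero. It is annihilated by $t$, $u$, $z$ and $\theta$,
since $t^{k+1}=u^2=uz=\theta t^k=0$.
\item A nonzero product of $k+1$ monomials of $A^+$ is, up to sign, a monomial of \eqref{equa:basis}
with at least $k+1$ letters, counted with multiplicity. As $k\geq 3$, the only candidates are $\sigma$ and
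$\theta t^{k-1}u$. The latter has exactly $k+1$ letters, so one of the factors would have to be $\theta$,
which is not in $A$. Hence $(A^+)^{k+1}\subset\Q\,\sigma$.
\end{enumerate}

We need three facts about the cohomology of $A$:
\begin{equation}\label{equa:H}
[t]^k\neq 0,\qquad [tz^2]\neq 0,\qquad H^{2k+2}(A)=0.
\end{equation}
The first two hold because, by \eqref{equa:d}, the coboundaries of $A$ are spanned by
$t^{k-1}u$, $t^ku$ and $tz^2-\theta t^{k-1}u$.
The third holds because $tz$ is the only monomial of \eqref{equa:basis} of degree $2k+2$, and $d(tz)\neq 0$.

\medskip
The next statement contains the Main Theorem.

\begin{theoremb}\label{thm:example}
The rational space $X_k=\langle A_k\rangle$ has LS-category $k$ and cone-length $k+1$.
\end{theoremb}

Proposition~\ref{prop:cat} provides the two upper bounds.
The next section prepares the lower bound on the cone-length.

\section{An obstruction to models with short products}\label{sec:obstruction}

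\begin{quote}
We exhibit a cocycle that becomes exact in every cdga having no nonzero product of length $k+1$
and no cohomology in degree $2k+2$.
\end{quote}

Let $S=\land(t,u,z,r)$ be the Sullivan algebra in which $t$, $u$, $z$ have the same degrees as before,
$|r|=2k+2$, and
$$dt=du=0,\quad dz=t^{k-1}u,\quad dr=uz.$$
Here $d^2=0$ because $u^2=0$. The element
$$\omega=tz^2-2t^kr$$
is a cocycle, since $d(tz^2)=2t^kuz=d(2t^kr)$.

\begin{proposition}\label{prop:obstruction}
Let $N$ be a cdga with $(N^+)^{k+1}=0$ and $H^{2k+2}(N)=0$.
Every morphism $\varphi\colon S\to N$ sends $\omega$ to a coboundary.
\end{proposition}

\begin{proof}
We keep the letters $t,u,z,r$ for their images in $N^+$.
As $d(tz)=t^ku\in(N^+)^{k+1}=0$, the element $tz$ is a cocycle of degree $2k+2$.
So $tz=dy$ for some $y\in N^{2k+1}$. The products $yt^{k-1}u$ and $t^kr$ also have $k+1$ factors
in $N^+$, so they vanish. Therefore
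$$d(yz)=tz^2-yt^{k-1}u=tz^2=tz^2-2t^kr=\varphi(\omega).\qedhere$$
\end{proof}

\section{The LS-category and the cone-length of $X_k$}\label{sec:proof}

\begin{quote}
We combine Propositions~\ref{prop:cat} and~\ref{prop:obstruction} with the cohomological
facts \eqref{equa:H}.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Proposition~\ref{prop:cat} gives $\cat X_k\leq k$ and $\cl X_k\leq k+1$.
Since $[t]^k\neq 0$, we have $\cat X_k=k$.

Suppose that $\cl X_k\leq k$. By Theorem~\ref{thm:cornea}, some cdga $N$ with $(N^+)^{k+1}=0$ is weakly
equivalent to $A$. By \eqref{equa:H}, it satisfies $H^{2k+2}(N)=0$.

As $uz=0$ in $A$, there is a cdga morphism $\psi\colon S\to A$ which sends $t$, $u$, $z$ to the elements of
the same name and $r$ to $0$. The cocycle $\psi(\omega)=tz^2$ is not a coboundary, by \eqref{equa:H}.
The lifting property of Section~\ref{sec:models} then yields a morphism $\varphi\colon S\to N$
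such that $\varphi(\omega)$ is not a coboundary. This contradicts Proposition~\ref{prop:obstruction}.
Hence $\cl X_k=k+1$.
\end{proof}

\begin{remark}
Here is how the pieces fit together.
The cocycle $\omega$ is $t$ times a representative of the fourfold Massey product
$\langle t^{k-1},u,u,t^{k-1}\rangle$, up to sign. The three models of Section~\ref{sec:cat} behave as follows.
$$
\begin{array}{c|c|c}
\text{cdga}&\text{nonzero product of length }k+1&\text{status of }tz\\ \hline
A&t^k\cdot u&\text{not a cocycle}\\
B&\text{none}&\text{a cocycle, not exact}\\
E&\theta\cdot t^{k-1}\cdot u&\text{exact}
\end{array}
$$
Killing $t^ku$ in $A$ creates the class $[tz]$ in $B$. This extra class does not prevent a retraction, but it
cannot be killed while $tz^2$ stays nontrivial, unless a product of length $k+1$ reappears.
The hypothesis $k\geq 3$ is needed in the verification of (iii), where $tz^2$ must have at most
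$k$ letters. So the construction fails for $k=2$, in agreement with \cite{FT}.
\end{remark}

\end{document}
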